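\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{co}{Corollary}

\def\R{{\mathbb R}}
\def\d{\delta}
\def\e{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\def\pf{\noindent{\bf Proof: \ }}
\def\endpf{\hfill\vrule height6pt width6pt depth0pt\medskip}

\title{Embedding subspaces of $L_p$ in $\ell_p^n$ for even $p$
by maximizing a determinant\thanks{AMS subject classification: 46B07}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Schechtman's theorem that, for even
$p\le k$, every $k$-dimensional subspace of $L_p$ \ $(1+\e)$-embeds in
$\ell_p^n$ with $n=O(\e^{-2}(10k/p)^{p/2})$. The embedding is read off from a
maximizer of one explicit function.
\end{abstract}

Schechtman \cite{sc} showed that, for even $p$, no logarithmic factor is needed
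in the embedding theorem of Bourgain, Lindenstrauss and Milman \cite{blm}. His
argument is a brief reduction to the sparsification theorem of Batson, Spielman
and Srivastava \cite{bss}, and all the difficulty lies in that theorem. We keep
his reduction and replace the difficult part. We maximize a product of two
determinants, paying a fixed factor for each coordinate used. Three changes of a
single weight, followed by a computation of traces, show that the maximizer uses
few coordinates. The main result is Theorem \ref{thm:main}; the papers cited
below serve for credit and comparison only.

We begin with the theorem of \cite{bss}, with its original constants. Its proof
uses one fact from linear algebra. If $B$ is positive definite, $v$ is a column
vector and $t\in\R$, then
\begin{equation}\label{eq:det}
\det(B+tvv^T)=(1+tv^TB^{-1}v)\det B,
\end{equation}
and $B+tvv^T$ is positive definite whenever $1+tv^TB^{-1}v>0$. Indeed, with
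$w=B^{-1/2}v$ we have $B+tvv^T=B^{1/2}(I+tww^T)B^{1/2}$, and the middle matrix
has eigenvalues $1+tw^Tw,1,\dots,1$.

\begin{thm}\label{thm:sparse}
Let $0<\d<1$ and let $v_1,\dots,v_m\in\R^d$ satisfy $\sum_iv_iv_i^T=I$. Then
there are $s_1,\dots,s_m\ge0$, at most $d/\d^2$ of them nonzero, with
\[
(1-\d)^2I\preceq\sum_is_iv_iv_i^T\preceq(1+\d)^2I.
\]
\end{thm}

\pf Discard the $v_i$ that vanish. For $s\in[0,\infty)^m$ let $n(s)$ be the
number of nonzero $s_i$, and put
\[
A=\sum_is_iv_iv_i^T,\qquad P=A-(1-\d)^2I,\qquad Q=(1+\d)^2I-A.
\]
On the set $K$ of those $s$ for which $P,Q\succeq0$, consider
\[
F(s)=(1-\d^2)^{n(s)}\det P\,\det Q.
\]
The set $K$ is compact, since it is closed and $s_i\|v_i\|_2^2\le(1+\d)^2$ on it.
The function $F$ is upper semicontinuous on $K$, since $n(s)$ is lower
semicontinuous. Hence $F$ attains its maximum. Fix a maximizer $s$; we have to
show that $n(s)\le d/\d^2$.

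The point $(1,\dots,1)$ lies in $K$ and $F$ is positive there. So $F(s)>0$, and
$P$ and $Q$ are positive definite. Put
\[
a_i=v_i^TP^{-1}v_i>0,\qquad b_i=v_i^TQ^{-1}v_i>0.
\]
By (\ref{eq:det}), replacing one weight $s_i$ by $s_i+t\ge0$ multiplies
$\det P\,\det Q$ by
\[
(1+ta_i)(1-tb_i),
\]
and the new point lies in $K$ if both factors are positive. We use this three
times.

\medskip
\noindent(i) {\it If $s_i>0$, then $a_i=b_i$.}
A small $t$ of either sign leaves $n(s)$ unchanged. So $(1+ta_i)(1-tb_i)$ has a
local maximum at $t=0$, where its derivative is $a_i-b_i$.

\medskip
\noindent(ii) {\it If $s_i>0$, then $s_ia_i\ge\d$.}
Otherwise take $t=-s_i$. By (i) the two factors are $1-s_ia_i$ and $1+s_ia_i$.
They are positive and their product exceeds $1-\d^2$. Since $n(s)$ drops by one,
$F$ increases, a contradiction.

\medskip
\noindent(iii) {\it For every $i$, $(1-\d)a_i\le(1+\d)b_i$.}
Otherwise take $t=\d/((1-\d)a_i)$. Then $1+ta_i=1/(1-\d)$ and
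$1-tb_i>1/(1+\d)$, so the product exceeds $1/(1-\d^2)$. Since $n(s)$ grows by at
most one, $F$ increases, again a contradiction.

\medskip
By (i), the sums $\sum_is_ia_i=\tr(AP^{-1})$ and $\sum_is_ib_i=\tr(AQ^{-1})$
have a common value $T$. Substituting $A=P+(1-\d)^2I$ in the first and
$A=(1+\d)^2I-Q$ in the second gives
\[
T-d=(1-\d)^2\tr P^{-1},\qquad T+d=(1+\d)^2\tr Q^{-1}.
\]
Since $\sum_iv_iv_i^T=I$, we have $\sum_ia_i=\tr P^{-1}$ and
$\sum_ib_i=\tr Q^{-1}$. Summing (iii) over all $i$ therefore yields
\[
\frac{T-d}{1-\d}\le\frac{T+d}{1+\d},\qquad\mbox{that is,}\qquad T\le\frac d\d.
\]
By (ii), $\d\,n(s)\le T$. Hence $n(s)\le d/\d^2$.
\endpf

From here on we follow \cite{sc}, keeping track of the constants.

\begin{co}\label{co:sample}
Let $Y\subset\R^m$ be a subspace of dimension $d$ and let $0<\d<1$. There are
$s_1,\dots,s_m\ge0$, at most $d/\d^2$ of them nonzero, such that
\[
(1-\d)^2\|y\|_2^2\le\sum_is_iy(i)^2\le(1+\d)^2\|y\|_2^2\qquad(y\in Y).
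\]
\end{co}

\pf Let $U$ be an $m\times d$ matrix whose columns are an orthonormal basis of
$Y$, and let $v_i^T$ be its rows. Then $\sum_iv_iv_i^T=U^TU=I$, so Theorem
\ref{thm:sparse} applies. For $y=Uz$ we have $\|y\|_2=\|z\|_2$ and
$\sum_is_iy(i)^2=z^T(\sum_is_iv_iv_i^T)z$.
\endpf

The parity of $p$ enters in the next step, which treats subspaces of $\ell_p^m$.
The distortion of a linear embedding $J$ is $\|J\|\,\|J^{-1}\|$, and $X$ \
$(1+\e)$-embeds in a space if it has a linear embedding there with distortion at
most $1+\e$.

\begin{pr}\label{pr:finite}
Let $p=2q$ be an even integer and let $0<\d<1$. Every $k$-dimensional subspace
$X$ of $\ell_p^m$ embeds with distortion at most $(\frac{1+\d}{1-\d})^{1/q}$ in
$\ell_p^n$ for some $n\le\d^{-2}\binom{k+q-1}{q}$.
\end{pr}

\pf Multiply vectors of $\R^m$ coordinatewise, and let $Y$ be the span of the
monomials of degree $q$ in a basis of $X$. Then $\dim Y\le\binom{k+q-1}{q}$, and
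$x^q\in Y$ for every $x\in X$. Take the weights that Corollary \ref{co:sample}
gives for $Y$. As $\|x^q\|_2^2=\|x\|_p^p$,
\[
(1-\d)^2\|x\|_p^p\le\sum_is_i|x(i)|^p\le(1+\d)^2\|x\|_p^p\qquad(x\in X).
\]
The required embedding is $x\mapsto(s_i^{1/p}x(i))_{i:\,s_i>0}$.
\endpf

It remains to choose $\d$. The two assertions for $p\le k$ below are the two forms
of the main theorem of \cite{sc}.

\begin{thm}\label{thm:main}
Let $p\ge2$ be an even integer, let $0<\e<1$, and let $X$ be a $k$-dimensional
subspace of $L_p$. Then $X$ \ $(1+\e)$-embeds in $\ell_p^n$ for some
\begin{equation}\label{eq:main}
n\le\Big(1+\frac4{\e p}\Big)^2\binom{k+p/2-1}{p/2}.
\end{equation}
If $p\le k$, then
\[
n\le9\,\e^{-2}\Big(\frac{10k}p\Big)^{p/2},
\]
and $X$ \ $(1+\e)$-embeds in $\ell_p^N$ whenever
$k\le\frac1{90}\e^{4/p}pN^{2/p}$.
\end{thm}

\pf Write $p=2q$. If $p=2$, then $X$ is isometric to $\ell_2^k$ and
(\ref{eq:main}) is clear. If $p\ge4$, put $\d=\e p/(\e p+4)$. Then
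\[
\frac{1+\d}{1-\d}=1+q\e<(1+\e)^q,
\]
so the distortion bound in Proposition \ref{pr:finite} is strictly less than
$1+\e$. Approximate a basis of $X$ by simple functions. These lie in the span of
finitely many disjointly supported indicator functions, which is isometric to some
$\ell_p^m$. Thus $X$ embeds in some $\ell_p^m$ with distortion as close to $1$ as
we wish. Composing with the embedding of Proposition \ref{pr:finite} gives
(\ref{eq:main}).

Now let $p\le k$. We have $1+4/(\e p)\le3/\e$ and, using $q!\ge(q/e)^q$ and
$q\le k/2$,
\[
\binom{k+q-1}{q}\le\Big(\frac{e(k+q)}q\Big)^q\le\Big(\frac{3ek}p\Big)^q
\le\Big(\frac{10k}p\Big)^q.
\]
This gives the second bound on $n$. If $k\le\frac1{90}\e^{4/p}pN^{2/p}$, that bound
is at most $9^{1-q}N\le N$.
\endpf

We close with some remarks on the statement and on the origin of the proof.

The order of $k$ in terms of $p$ and $N$ is optimal already for Euclidean
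subspaces; see \cite{bdgjn} and the discussion in \cite{sc}. The hypothesis
$p\le k$ must be kept in the last assertion of Theorem \ref{thm:main}, as the case
$k=2$, $N=1$ and $p$ large shows. The bound (\ref{eq:main}) does not need it. The
logarithm in \cite{blm} has recently been removed for all $p>2$ by Pellegrino and
Teixeira \cite{pt} and by Dai and Kosov \cite{dk}. Those arguments are much longer,
and their constants depend on $p$.

The original proof of Theorem \ref{thm:sparse} adds one vector at a time between
two moving barriers. It needs a lemma for shifting each barrier, a third lemma
showing that one vector suits both shifts, and a matching choice of step sizes and
initial potentials. Later proofs of the bound $O(d/\d^2)$ use regret minimization
\cite{alo} or repeated partial coloring \cite{rr,lwz,va}. In the proof above the
barriers are fixed, there is no iteration, and the only quantity estimated is
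$(1+ta)(1-tb)$. The use of two barriers, of rank one updates and of averaging over
$i$ is due to \cite{bss}, and $\tr P^{-1}$ and $\tr Q^{-1}$ are the potentials of
that paper. On the other hand, \cite{bss} gives a polynomial time algorithm, while
we claim only existence, which is all that the embedding requires.

The closest earlier argument I know of is Friedland's \cite[Theorem 3.1]{fr}, which
already obtains a sparsifier from a global minimum of a nonconvex objective. His
theorem is more general, as it also preserves linear constraints. It has an
unspecified absolute constant, and its proof uses John's theorem for a section of
the cube. (I rely here on its statement and an outline of its proof.) Maximizing a
determinant is a classical device, used for instance by Lewis \cite{le}, and
testing a maximizer by rank one changes is standard in optimal design
\cite{mstx}. The two-sided determinant $\det(I-B^2)$ serves as a substitute for the
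operator norm in the work of Akbas and Sra \cite{as}. What I have not seen
elsewhere is the function $F$, with its factor $1-\d^2$ for each nonzero weight,
and the count by (i)--(iii).

\begin{thebibliography}{BDGJN}

\bibitem[AS]{as} E. Akbas and S. Sra, A proof of the Matrix Spencer conjecture,
arXiv:2608.28816 (2026).

\bibitem[ALO]{alo} Z. Allen-Zhu, Z. Liao and L. Orecchia, Spectral sparsification
and regret minimization beyond matrix multiplicative updates, Proc. STOC 2015,
237--245.

\bibitem[BSS]{bss} J. Batson, D. A. Spielman and N. Srivastava, Twice-Ramanujan
sparsifiers, SIAM J. Comput. 41 (2012), 1704--1721.

\bibitem[BDGJN]{bdgjn} G. Bennett, L. E. Dor, V. Goodman, W. B. Johnson and
C. M. Newman, On uncomplemented subspaces of $L_p$, $1<p<2$, Israel J. Math. 26
(1977), 178--187.

\bibitem[BLM]{blm} J. Bourgain, J. Lindenstrauss and V. Milman, Approximation of
zonoids by zonotopes, Acta Math. 162 (1989), 73--141.

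\bibitem[DK]{dk} F. Dai and E. Kosov, Equal-weight sampling discretization of
$L_p$ norms for $p>2$, arXiv:2612.13782 (2026).

\bibitem[Fr]{fr} O. Friedland, Variational sparsification, functional Helly
theorems, and distance to the cube, arXiv:2610.36917 (2026).

\bibitem[LWZ]{lwz} L. C. Lau, R. Wang and H. Zhou, Spectral sparsification by
deterministic discrepancy walk, arXiv:2408.06146 (2024).

\bibitem[Le]{le} D. R. Lewis, Finite dimensional subspaces of $L_p$, Studia Math.
63 (1978), 207--212.

\bibitem[MSTX]{mstx} V. Madan, M. Singh, U. Tantipongpipat and W. Xie,
Combinatorial algorithms for optimal design, Proc. COLT 2019, 2210--2258.

\bibitem[PT]{pt} D. M. Pellegrino and E. V. Teixeira, Sharp discretization of
$L_p$ norms, arXiv:2611.40087 (2026).

\bibitem[RR]{rr} V. Reis and T. Rothvoss, Linear size sparsifier and the geometry
of the operator norm ball, Proc. SODA 2020.

\bibitem[Sc]{sc} G. Schechtman, Tight embedding of subspaces of $L_p$ in
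$\ell_p^n$ for even $p$, Proc. Amer. Math. Soc. 139 (2011), 4419--4421.

\bibitem[Va]{va} T. Vaughn, Linear-size spectral sparsification by sign descent,
arXiv:2611.27907 (2026).

\end{thebibliography}

\end{document}
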